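\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\OO{\mathcal O}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\Y{\mathcal Y}
\def\fA{\mathfrak A}
\def\ff{\mathfrak f}
\def\fb{\mathfrak b}
\def\ex{\mathbf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}

\title[The domain of the Eisenstein cocycle]{The domain of the Eisenstein cocycle over an imaginary quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Eisenstein cocycle $\Psi_s$ of Fl\'orez, Karabulut and Wong parametrizes Hecke $L$-functions of a degree $n$ extension of an imaginary quadratic field for $\re(s)>1+k/2$. We show that the largest half-plane valid for all extensions is $\re(s)>(k+1)/2$. For Galois group $S_n$ or $A_n$, $n\ge3$, we show that the cocycle continues to $\re(s)>k/2-1/(n-2)$ and has the edge of this half-plane as a natural boundary.
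\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Eisenstein cocycles and analytic continuation}

Sczech \cite{Scz} obtained the special values of partial zeta functions of totally real fields by summing a cocycle of rational functions over a lattice. Over an imaginary quadratic field $K$, Colmez \cite{Col} made sums of this kind converge by inserting a complex power of a norm form. Obaisi \cite{Oba}, for $n=2$, and Fl\'orez, Karabulut and Wong \cite{FKW}, for all $n$, combined the two constructions into a cocycle $\Psi_s$. It parametrizes Hecke $L$-functions of the extensions of $K$ of degree $n$. For $n=2$ the parametrization is available in the whole $s$-plane. For $n\geq3$ it is proved in \cite{FKW} in a half-plane which does not contain the critical point $s=0$.

The critical values have since been reached by other routes. Bergeron, Charollois and Garc\'ia \cite{BCG} proved the conjecture of Sczech and Colmez by means of a different cocycle. Kings and Sprang \cite{KS} proved integrality and $p$-adic interpolation in great generality; see also Fl\'orez \cite{Flo}. These works do not determine the domain of $\Psi_s$ itself.

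The closest earlier result on that question is \cite[Th\'eor\`eme 2]{Col}, recalled in \cite[\S2]{Flo}. It continues the top-dimensional series occurring in $\Psi_s$ to a region depending on $n$ and on the infinity type. The Diophantine treatment of their small denominators also goes back to Colmez. We have not compared his hypotheses and region with ours in detail, and we claim no priority for our continuation statements where they overlap with his. Our purpose is to find the \emph{exact} boundaries. To our knowledge, no natural boundary for $\Psi_s$ had been established.

\subsection{Main result}

Let $F/K$ have degree $n$. Let $\chi$ be a Hecke character of $F$ modulo $\ff$ such that $\chi((a))=\overline{N_{F/K}(a)}^kN_{F/K}(a)^{-l}$ for $a\equiv1\bmod\ff$, where $k\ge0$ and $l\ge1$. Let $\mathcal L_\ff(\chi,\fb;s)$ be the partial $L$-function of the ray class of $\fb$. Write $U_\ff$ for the units congruent to $1$ modulo $\ff$, and $V_\ff$ for the free part of the subgroup of relative norm one. The main theorem of \cite{FKW} provides a cycle $\E$ and parameters $u,M$ such that
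\begin{equation}\label{main}
\mathcal L_\ff(\chi,\fb;s)=\frac{\chi(\fb)}{N_{F/\Q}(\fb)^s}\,C\,\Psi_s(\E)(P_M^{l-1},u,M)
\end{equation}
for $\re(s)>1+k/2$, where $C^{-1}=\pm\det(M)((l-1)!)^n[U_\ff:V_\ff]$. The notation is recalled in \S\ref{defs}.

The left side of \eqref{main} has a classical continuation, so the issue is where the cocycle exists. We say that $\Psi_s$ continues to a region if all its values $\Psi_s(\fA)(P,u,M)$ do. A function has a vertical line as \emph{natural boundary} if it continues meromorphically to the half-plane on the right of the line, and across no point of the line.

\begin{theorem}\label{thmA}
Let $k\geq0$.
\begin{enumerate}
\item For every $F/K$, the cocycle $\Psi_s$ converges absolutely, and \eqref{main} holds, for $\re(s)>(k+1)/2$.
\item Let $K$ have class number one, and let $K\subset E\subset F$ with $e=[F:E]\ge3$ and $c=[E:K]\ge100e^2$. For every $M$ attached to $F$, some finite linear combination of the values $\Psi_s(\fA)(1,u,M)$ has the natural boundary
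\[
\re(s)=\frac{k+1}2-\frac{c+3e-2}{e(c-2)}.
\]
\end{enumerate}
\end{theorem}

The last fraction is less than $2/e$. Hence the half-plane in (1) is the largest one valid for all fields, even if meromorphic continuation is allowed. For most fields the true domain is larger.

\begin{theorem}\label{thmB}
Let $n\ge3$ and $k\geq0$, and let $M$ be attached to $F$.
\begin{enumerate}
\item Suppose that the Galois closure of $F/K$ has group $S_n$ or $A_n$. Then $\Psi_s$ continues to a meromorphic family of cocycles on
\[
\re(s)>\frac k2-\frac1{n-2},
\]
with no poles except possibly at $-1/n$ and $-2/n$, and \eqref{main} holds there.
\item For every $F/K$ and every $l$ with $nl\ge5$, some finite linear combination of the values $\Psi_s(\fA)(P_M^{l-1},u,M)$ has the natural boundary $\re(s)=k/2-1/(n-2)$.
\end{enumerate}
\end{theorem}

In both theorems the combinations are taken over $\fA$ and $u$. Thus the continuation to the whole plane, known for $n=2$, fails for every extension of degree at least three. For the fields in Theorem \ref{thmB}(1), the cocycle reaches $s=0$ if and only if $k=0$ or $(n,k)=(3,1)$. If one gives up Sczech's rational functions, an easy construction yields an entire cocycle satisfying \eqref{main} for all $s$ and all $F$; see Proposition \ref{entire}.

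\begin{remark}
For an individual field with smaller Galois group we do not determine the largest half-plane of continuation. Its abscissa lies between $k/2-1/(n-2)$ and $(k+1)/2$. We also do not decide whether Theorem \ref{thmB}(2) holds for $(n,l)=(3,1),(4,1)$.
\end{remark}

After Poisson summation, the obstruction to continuation is a Dirichlet series over the good approximations by elements of $K$ to an algebraic number $\alpha$. It resembles Hecke's series of fractional parts \cite{Hec}. The main difficulty is that we do not know whether $\alpha$ is badly approximable, so both possibilities have to be treated.

Section \ref{sec2} recalls the cocycle and proves convergence. Section \ref{sec3} gives the continuation. Section \ref{sec4} deduces the natural boundaries from Lemma \ref{key}, which is proved in Section \ref{sec5}.

\section{The Eisenstein cocycle $\Psi_s$}\label{sec2}

\subsection{Definitions}\label{defs}

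Put $\OO=\OO_K$. Points of $K^n$ are rows, and columns are regarded as linear forms. Let $\Lambda\subset K^n$ be a product of fractional ideals and $\Gamma\subset GL_n(K)$ its automorphism group. A matrix $M$ is \emph{attached to $F$} if its columns $M_i$ are the conjugates over $K$ of a basis of $F/K$. This basis identifies $K^n$ with $F$, and the forms $w_i(x)=xM_i$ with the $K$-embeddings of $F$. We write $\varrho(\epsilon)$ for the matrix of multiplication by $\epsilon\in F$, and set
\[
P_M(x)=\prod_i(xM^{-T})_i,\qquad \omega_s(w)=\frac{\bar w^k}{|w|^{2s}},\qquad \Omega_s(x)=\prod_{i=1}^n\omega_s(w_i(x)).
\]
For linear forms $L_j$ and a homogeneous polynomial $P$, let
\[
[L_1,\dots,L_n](P,x)=P(-\partial_x)\frac{\det(L_1,\dots,L_n)}{L_1(x)\cdots L_n(x)}.
\]

\begin{definition}[\cite{Scz,FKW}]
For $\fA=(A_1,\dots,A_n)\in\Gamma^n$ and $x\ne0$, put $\psi(\fA)(P,x)=[L_1,\dots,L_n](P,x)$, where $L_j$ is the first column of $A_j$ not vanishing at $x$. Put $\psi(\fA)(P,0)=0$ and
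\[
\Psi_s(\fA)(P,u,M)=\sum_{x\in\Lambda+u}\psi(\fA)(P,x)\,\Omega_s(x),\qquad u\in K^n.
\]
\end{definition}

The cocycle relation and the equivariance
\begin{equation}\label{equiv}
\Psi_s(A\fA)(P,u,M)=\det(A)\,\Psi_s(\fA)(A^TP,uA,A^{-1}M)
\end{equation}
hold term by term. Here $(A^TP)(x)=P(xA^T)$, so that $A^TP_M=P_{A^{-1}M}$.

A \emph{test function} on a $K$-vector space is a function supported on a lattice and invariant under a lattice. For a test function $\varphi$ we write
\[
Z(f,\varphi)=\sum_x\varphi(x)f(x)\Omega_s(x).
\]
The function $\varphi(qx)$ is $\Lambda$-periodic if the integer $q$ is sufficiently divisible. By homogeneity, $q^{2ns}Z(\psi(\fA)(P,\cdot),\varphi)$ is then a finite linear combination of the values $\Psi_s(\fA)(P,u,M)$. We may therefore work with arbitrary test functions.

Throughout, we put
\[
z=2\re(s)-k,
\]
so that $|\omega_s(w)|=|w|^{-z}$. All estimates are locally uniform in $s$.

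\subsection{Basic functions}

Let $V\ne0$ be a $K$-subspace of $K^n$, and let $\ell_1,\dots,\ell_T$ be nonzero $K$-linear forms spanning $V^*$, repetitions being allowed. Consider the function equal to $(\ell_1\cdots\ell_T)^{-1}$ at the points of $V$ where this is defined, and to zero elsewhere. We call it \emph{basic} if the distinct $\ell_j$ form a basis of $V^*$. Let $\F_T$ be the span of all these functions, basic or not. It is stable under multiplication by the indicator function of a subspace, hence of a finite union of subspaces.

\begin{lemma}\label{basic}
The space $\F_T$ is spanned by basic functions, and it contains $\psi(\fA)(P,\cdot)$ if $T=n+\deg P$. If $K$ has class number one, the functions $\psi(\fA)(1,\cdot)$ span $\F_n$.
\end{lemma}

\begin{proof}
Given a relation $\ell_0=\sum c_j\ell_j$ among distinct forms, with all $c_j\neq0$, multiply repeatedly by $1=\sum c_j\ell_j/\ell_0$ until one of the $\ell_j$ has disappeared from each term. The remaining forms still span. This standard procedure gives a combination of basic functions outside the hyperplanes $\ell_j=0$. The discrepancy on those hyperplanes is treated by induction on $\dim V$. For the assertion about $\psi$, split $K^n$ according to the columns selected in its definition.

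Now let $K$ have class number one. Rescaling the coordinates, we may take $\Gamma=GL_n(\OO)$, which is transitive on complete flags. Let $V,\ell_1,\dots,\ell_n$ be given, with $m=\dim V$. By induction on $m$, it suffices to realize a function which vanishes off $V$ and is a nonzero multiple of $(\ell_1\cdots\ell_n)^{-1}$ outside finitely many hyperplanes of $V$.

If $m=n$, take matrices with first columns proportional to the $\ell_j$. If $m<n$, we may assume that $\ell_2,\dots,\ell_n$ span $V^*$. Choose $A\in\Gamma$ whose first $n-m$ columns span $V^\perp$ and whose next column restricts to a multiple of $\ell_1$. Obtain $A'$ by adding the first column $L$ of $A$ to that column. Lift $\ell_2,\dots,\ell_n$ to forms $L_j$ with $\det(L,L_2,\dots,L_n)\ne0$, and let $B_j\in\Gamma$ have first column proportional to $L_j$. Then $\psi(A',B_2,\dots,B_n)-\psi(A,B_2,\dots,B_n)$, at $P=1$, is as required.
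\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Let $f=\prod_{j=1}^mx_j^{-t_j}$ be basic, where the $x_j$ are coordinates on $V$. Consider the terms of $Z(f,\varphi)$ with $|x_j|\asymp Y_j$ and $|w_i|\asymp X_i$, for dyadic $Y_j,X_i$. Put $Y=\prod Y_j$ and $X=\prod_{i=1}^nX_i$.

We have $Y_j\gg1$, so there are $O(Y^2)$ such terms. The norm $|w_1\cdots w_n|$ is bounded below on the nonzero points of a lattice. Hence $X\gg1$, and we can cut the range of $w_1$ into $O(X^2)$ pieces each containing at most one of our points. The number of terms is thus $O(X^{1+\delta}Y^{1-\delta})$ for $0<\delta<1$, and their contribution is $O(X^{1+\delta-z}Y^{-\delta})$.

Since $Y^{1-n}\ll X_i\ll Y$, there are $O(\log^n(2+Y))$ choices of the $X_i$. The series therefore converges absolutely for $z>1$. Now use Lemma \ref{basic}. The identity \eqref{main} extends by analyticity.
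\end{proof}

\section{Continuation and values of $L$-functions}\label{sec3}

\subsection{Local series}\label{local}

Let $\ex(w)=\exp(2\pi i\Tr_{\C/\R}(w/\sqrt{d_K}))$, where $d_K$ is the discriminant of $K$. Fourier transforms are taken against $\ex(-y(x))$, with $\OO$ of covolume one, so that $\OO$ is self-dual. A function $b$ has \emph{bidegree} $(\mu,\mu')$ if $b(\lambda x)=\lambda^\mu\bar\lambda^{\mu'}b(x)$ for $\lambda\in\C^\times$. A prime on a sum means that terms with a vanishing denominator are omitted.

A basic function $f=x^{-t}$ on $V=K^m$ is \emph{in general position} if any $m$ of the forms $x_1,\dots,x_m,w_1,\dots,w_n$ are independent on $V_\C$. Each point of $\mathbb P(V_\C)$ has a neighbourhood that avoids the zeros of those forms which do not vanish at the point. Choose a smooth partition of unity subordinate to finitely many such neighbourhoods, with distinct centres. It splits $Z(f,\varphi)$ into \emph{local series}
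\begin{equation}\label{piece}
\sideset{}{'}\sum_x\varphi(x)G_s(x),\qquad G_s=a^{-t}\,\omega_s(w_1)\cdots\omega_s(w_r)\,b_s(x).
\end{equation}
Here $a=(a_1,\dots,a_{m-d})$ are the coordinates vanishing at the centre. After renumbering, $w=(w_1,\dots,w_r)$ are the embeddings vanishing there, and $r<d$. We complete $(a,w)$ to coordinates $(a,w,v)$ with algebraic coefficients.

Put $W=\{a=0\}$, and let $T_W\ge d$ be the sum of the exponents of the $d$ coordinates $x_j$ not in $a$. The function $b_s$ is smooth away from $0$, is supported where $\|x\|\ll\|v\|$, and has bidegree $(-T_W-(n-r)s,(n-r)(k-s))$.

Fix $\rho\in C_c^\infty(\R_{>0})$ with $\sum_{R\in2^\Z}\rho(\cdot/R)=1$, and decompose $G_s$ into the functions
\[
\Phi=G_s\,\rho(\|x\|/R)\prod_i\rho(|w_i|/X_i)\prod_j\rho(|a_j|/Y_j).
\]
We need only dyadic parameters with $X_i,Y_j\ll R$ and $R,Y_j\ge R_0$, for a constant $R_0>0$ depending on $\varphi$. Put
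\[
X=\prod_{i\le r}X_i,\quad Y=\prod_jY_j,\quad \Delta=XYR^{d-r},\quad \mathsf M=R^{-T_W}Y^{-1}(XR^{n-r})^{-z}.
\]
Write a linear form as $y=\zeta\cdot a+\eta\cdot w+\xi\cdot v$, and set
\[
\|y\|_*=\max(Y_j|\zeta_j|,\,X_i|\eta_i|,\,R\|\xi\|).
\]
Then $\Phi\ll\mathsf M$, and integration by parts gives, for every $A$,
\begin{equation}\label{fourier}
\hat\Phi(y)\ll\mathsf M\Delta^2(1+\|y\|_*)^{-A}.
\end{equation}

By Poisson summation, $S=\sum\varphi(x)\Phi(x)$ is a sum of the $\hat\Phi(y)$ over a lattice in $V^*$, with bounded coefficients. Let $S^0$ be the part with $y\in W^\perp$. It is obtained from $S$ by replacing summation along $W$ by integration, so $S^0\ll\mathsf M\Delta^2$. For $1<z<2$ this gives $\sum|S^0|\ll\sum_RR^{m-nz}<\infty$. We call $\sum S^0$ the \emph{main term} and $\sum(S-S^0)$ the \emph{remainder}.

\subsection{The main terms}

Let $\mathcal P=\{0,-1/n,-2/n,\dots\}$. Consider a family $B_s$ of smooth functions on $\C^m\setminus\{0\}$, meromorphic for $z<2$ with poles in $\mathcal P$. We call it \emph{admissible} if its bidegree is $(-c_1-ns,\,c_2+nk-ns)$ with integers $c_1,c_2\ge0$ and $m+c_2\le n$. For exponents $t_j\geq1$, the series $Z[B]=\sum'\varphi(x)x^{-t}B_s(x)$ converges for $1<z<2$.

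\begin{lemma}\label{mainterm}
The main term of \eqref{piece}, and the series $Z[B]$ for admissible $B$, continue meromorphically to $z<2$ with poles in $\mathcal P$.
\end{lemma}

\begin{proof}
If $d=m$, then $S^0$ is a multiple of $\int\Phi$. This vanishes, since $\Phi$ transforms by a nontrivial character under scalars of modulus one. If $d<m$, the main term is $Z[I]$ in the $m-d$ variables $a$, for a suitable test function, where
\[
I_s(a)=\int\omega_s(w_1)\cdots\omega_s(w_r)\,b_s(a,w,v)\,dw\,dv.
\]
This function is smooth for $a\neq0$ and has bidegree $(\mu,\,d+nk-ns)$ with $\mu=d-T_W-ns$. Euler's identity for the holomorphic derivatives reads
\begin{equation}\label{euler}
\mu(\mu-1)\cdots(\mu-j+1)\,I_s=\sum_{|\beta|=j}\frac{j!}{\beta!}\,a^\beta\partial_a^\beta I_s.
\end{equation}
Differentiating under the integral sign, the right side converges for $(2d-T_W-j)/n<z<2$. Since $j$ is arbitrary, $I_s$ is admissible.

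It remains to treat $Z[B]$, by induction on $m$. Split it into local series with $r=0$. For $y\notin W^\perp$ in the dual lattice we have $\|\xi\|\gg1$. Hence $S-S^0$ decreases faster than any power of $R$, and the remainders have only the poles of $B$. By the argument just given, each main term is zero or is $Z[I]$ for an admissible $I$ in fewer variables.
\end{proof}

\begin{lemma}\label{zero}
If $B_s$ is admissible and holomorphic at $s=0$, and $B_0$ is a polynomial in $\bar x$, then $Z[B]$ is holomorphic at $0$. The same holds for $B_s=\Omega_s$ in general position, provided that its remainders continue holomorphically to $0$.
\end{lemma}

\begin{proof}
First consider $B'_s=B_0\|x\|^{-2ns}$. Then $\Gamma(ns)Z[B']$ is a combination of Mellin transforms, at $ns$, of products of one-variable series
\[
\theta(\tau)=\sideset{}{'}\sum\varphi(x)x^{-t}\bar x^je^{-\tau|x|^2}.
\]
The $t$-th derivative of $\theta$ is a theta series with the nonconstant harmonic coefficient $\bar x^{j+t}$, so it is exponentially small as $\tau\to0$. Hence $\theta$ is a polynomial up to an exponentially small error, and $Z[B']$ is entire.

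Now split $Z[B]$ and $Z[B']$ with the same partition of unity. Their remainders are holomorphic at $0$. Let $I_s,I'_s$ be corresponding integrals. Apply \eqref{euler} to $\partial_{a_j}I_s$ and $\partial_{a_j}I'_s$, whose first degree is negative at $s=0$. It shows that both are holomorphic at $0$ and agree there, because $B_0=B'_0$. By \eqref{euler} with one derivative, $I_s-I'_s$ is holomorphic at $0$. Its value at $0$ is antiholomorphic with nonnegative second degree, so it is a polynomial in $\bar a$. Induction on the number of variables applies to $Z[I-I']$.
\end{proof}

\subsection{The remainders}

We use Schmidt's subspace theorem over $K$ (\cite{Sch}, \cite[\S7.2]{BG}). Let $\ell_1,\dots,\ell_j$ be independent linear forms with algebraic coefficients on a $K$-space of dimension $j\ge2$, and let $\varepsilon>0$. The theorem says that the points of a lattice with $\prod|\ell_i(y)|\le\|y\|^{-\varepsilon}$ lie in finitely many proper $K$-subspaces.

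\begin{lemma}\label{schmidt}
Let $y_R$ be nonzero points of a lattice in a $K$-vector space, indexed by a sequence $R\to\infty$, with $\|y_R\|\le R^{O(1)}$. A subsequence lies in a $K$-subspace $\mathcal U$ with the following property. For any basis $(\ell_i)$ of algebraic linear forms on $\mathcal U$ and any $\varepsilon>0$, the bound $\prod|\ell_i(y_R)|\ll R^{-\varepsilon}$ fails along every further subsequence.
\end{lemma}

\begin{proof}
Take $\mathcal U$ minimal among the subspaces containing $y_R$ for infinitely many $R$. If $\dim\mathcal U=1$, the product is bounded below. Otherwise apply the subspace theorem.
\end{proof}

Consider the following condition on a local series. It is automatic for $r\le1$.
\begin{equation}\label{rank}
\begin{gathered}
\text{On each $K$-subspace $U\subset V$, any $\min(r,\dim U)$}\\
\text{of the forms $w_1,\dots,w_r$ are independent.}
\end{gathered}
\end{equation}

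\begin{lemma}\label{dual}
Assume \eqref{rank}, and let $0<\varepsilon<1$. Suppose that $R$ is large, $X_i\ll R$, $1\ll Y_j\ll R$ and $\Delta\ge R^\varepsilon$. Then $\|y\|_*\ge R^{\varepsilon/2m}$ for all $y\notin W^\perp$ in a given lattice of $V^*$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples. Since $X_i\gg R^{-m}$, Lemma \ref{schmidt} applies. Let $U\subset V$ be the annihilator of $\mathcal U$. It does not contain $W$. Call $Y_j$, $X_i$, $R$ the \emph{radii} of the coordinates $a_j$, $w_i$, $v_h$. We claim that some $\dim U$ of the coordinates are independent on $U$ and have radii with product $O(\max(1,\Delta/R))$.

If $\dim U\le r$, take the $w_i$ with the smallest radii. The product is at most $\max(1,X)$, and $X\ll\Delta/R$. If $\dim U>r$, take all the $w_i$, then as many $a_j$ as possible, and then some $v_h$. By \eqref{rank} for $U\cap W$, the number of $v_h$ used is $\max(0,\dim(U\cap W)-r)\le d-r-1$. The product is then $O(\Delta/R)$. This proves the claim.

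The dual coordinates with the complementary indices form a basis of linear forms on $\mathcal U$. Their product at $y$ is
\[
\ll R^{\varepsilon/2}\max(\Delta^{-1},R^{-1})\le R^{-\varepsilon/2}.
\]
There are finitely many choices of indices, so this contradicts Lemma \ref{schmidt}.
\end{proof}

\begin{proposition}\label{remainder}
Under \eqref{rank}, the remainder converges absolutely to a holomorphic function where $z<2$ and $(n-d)z>-T_W$. If $r=0$, the second inequality is not needed.
\end{proposition}

\begin{proof}
If $\Delta\ge R^\varepsilon$, then $\|y\|\le R^{O(1)}\|y\|_*$. By \eqref{fourier} and Lemma \ref{dual}, $S-S^0$ is then smaller than any power of $R$. For $r=0$ this covers all large $R$.

Let $\Delta<R^\varepsilon$. Increase the $X_i$ until $\Delta=R^\varepsilon$, and apply the preceding argument to a nonnegative smooth majorant of the enlarged box. This shows that the support of $\Phi$ contains $O(R^{2\varepsilon})$ lattice points. It contains none unless $XR^{n-r}\gg1$, by the lower bound for the norm. We also have $XR^{n-r}\ll R^{n-d+\varepsilon}$. For fixed $R$, the sum of $|S|$ over these boxes is therefore
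\begin{equation}\label{bound}
\ll R^{-T_W+O(\varepsilon)}\max(1,R^{-(n-d)z}).
\end{equation}
Moreover
\[
S^0\ll\mathsf M\Delta^2=R^{-T_W}\,Y^{z-1}R^{-(n-d)z}\,\Delta^{2-z}.
\]
Since $1\ll Y\ll R^{n-d}$ and $z<2$, the sum of $|S^0|$ also satisfies \eqref{bound}. Now take $\varepsilon$ small and sum over dyadic $R$.
\end{proof}

\subsection{The parametrization}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Let $U$ be a $K$-subspace of dimension $j$. Some $j$ of the $w_i$ are independent on $U$. The Galois group is transitive on the $j$-element sets of embeddings, so the corresponding minors are conjugate up to sign, and all are nonzero. Hence every basic function is in general position, and \eqref{rank} always holds.

If $r\ge1$, then $T_W\ge d\ge2$. So all remainders are holomorphic for $-2/(n-2)<z<2$. Lemmas \ref{basic}, \ref{mainterm} and \ref{zero} give the continuation, with poles only in $\mathcal P\setminus\{0\}$. The points $-j/n$ with $j\ge3$ lie outside the half-plane. The cocycle relation, \eqref{equiv} and \eqref{main} persist by analyticity.
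\end{proof}

The next statement is a cocycle form of Hecke's unfolding argument. It is not used later.

\begin{proposition}\label{entire}
There is a family of cocycles $\widetilde\Psi_s$, entire in $s$, which satisfies \eqref{main} up to sign for every $F$ and every $s\in\C$.
\end{proposition}

\begin{proof}
Let $\Log:(\C^\times)^n\to\R^n/\R(1,\dots,1)$ be given by the logarithms of the absolute values. Fix a smooth compactly supported form of top degree and integral one on the target. Let $\theta(\fA,x,M)$ be its integral over the oriented affine simplex with vertices $\Log(M^{-1}A_je_1)+\Log(xM)$, where $A_je_1$ is the first column of $A_j$. Put
\[
\widetilde\Psi_s(\fA)(P,u,M)=\sideset{}{'}\sum_{x\in\Lambda+u}\theta(\fA,x,M)\,[w_1,\dots,w_n](P,x)\,\Omega_s(x).
\]
This satisfies \eqref{equiv}, and it is a cocycle by Stokes' theorem. As $\theta$ vanishes near the hyperplanes $w_i=0$ in projective space, the summand is smooth away from $0$. Its two degrees differ, so its integral against $\rho(\|x\|/R)$ is zero. By Poisson summation the dyadic pieces decrease rapidly in $R$, and the series continues to an entire function.

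The cycle $\E$ of \cite{FKW} is $\pm\sum_\pi\mathrm{sign}(\pi)[\varrho(\epsilon_{\pi(1)})|\cdots|\varrho(\epsilon_{\pi(n-1)})]$ for a basis $(\epsilon_j)$ of $V_\ff$. Its simplices triangulate a fundamental parallelepiped of $\Log V_\ff$. Hence $\sum_{\epsilon\in V_\ff}\theta(\E,x\varrho(\epsilon),M)=\pm1$, and
\[
\widetilde\Psi_s(\E)(P_M^{l-1},u,M)=\pm\det(M)((l-1)!)^n\sideset{}{'}\sum_{x\in(\Lambda+u)/V_\ff}\frac{\Omega_s(x)}{(w_1\cdots w_n)^l}.
\]
In \eqref{main} the coset $\Lambda+u$ is $1+\ff\fb^{-1}$, so this is the required identity.
\end{proof}

\section{Natural boundaries}\label{sec4}

\subsection{A Diophantine series}

Let $\alpha\in\C$ be algebraic of degree at least $3$ over $K$. For $y=(\eta,p)\in\OO^2$ put $\xi=p-\alpha\eta$, and let
\[
\Y=\{y\in\OO^2:\eta\ne0,\ |\xi|\le1\}.
\]
By the subspace theorem in dimension two, the values of $\xi$ with $|\eta|\le H$ are $\gg H^{-1-\varepsilon}$ apart from one another and from $0$. It follows that
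\begin{equation}\label{roth}
\sum_{y\in\Y}|\eta|^{-\gamma_1}|\xi|^{-\gamma_2}<\infty,\qquad
\sum_{R\ge R_0}\sum_{\eta\ne0,\,p}\frac{|\eta|^{-\gamma_1}R^{\gamma_2}}{(1+R|\xi|)^{A}}<\infty
\end{equation}
whenever $\gamma_1>\max(2,\gamma_2)$ and $A$ is large. As before, $R$ is dyadic.

\begin{lemma}\label{key}
Let $\beta\in\C$, $\gamma>2$, $\kappa>1$ and $k_1,k_2\in\Z$. Let $\mathsf E:\C/\OO\to\C$ be H\"older continuous with $|\mathsf E-\ex|\le1/4$. For a class $y_0\in(\OO/N)^2$ and $0<\re\tau<\gamma-2$, put
\[
D_{y_0}(\tau)=\sum_{\substack{y\in\Y\\ y\equiv y_0\bmod N}}\mathsf E(\beta\eta)\Big(\frac\eta{|\eta|}\Big)^{k_1}\Big(\frac\xi{|\xi|}\Big)^{k_2}|\eta|^{\tau-\gamma}|\xi|^{\kappa\tau-\gamma}.
\]
If the integer $N$ is large enough, some linear combination of the $D_{y_0}$ continues meromorphically across no point of the imaginary axis.
\end{lemma}

\begin{proof}
This is the subject of Section \ref{sec5}.
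\end{proof}

A class $y_0=(\eta_0,p_0)$ will be selected by the test function
\[
\phi_{y_0}(v',v)=N^{-4}\,\ex(-\eta_0v'-p_0v)\,\mathbf 1_{N^{-1}\OO^2}(v',v),
\]
for which Poisson summation reads $\sum\phi_{y_0}\Phi=\sum_{y\equiv y_0}\hat\Phi(y)$.

We recall some standard facts about $g(w)=w^\mu\bar w^{\mu'}$, where $\mu-\mu'\in\Z$ and $\re(\mu+\mu')>-2$. Away from $0$, the transform $\hat g(\eta)$ is $\eta^{-1-\mu}\bar\eta^{-1-\mu'}\Gamma(1+\mu')/\Gamma(-\mu)$ times a nonzero exponential factor in $\mu,\mu'$. For smooth compactly supported $\phi$ and $|\eta|\gg1$,
\begin{equation}\label{F1}
\widehat{g\phi}(\eta)=\phi(0)\hat g(\eta)+O(|\eta|^{-3-\re(\mu+\mu')}).
\end{equation}
Since $g$ is integrable near $0$, we also have, uniformly for $C\gg1$ and $\xi\ne0$,
\begin{equation}\label{F2}
\sum_{R\ge R_0}\int g(v)\rho(C|v|/R)\,\ex(-\xi v)\,dv=\hat g(\xi)+O(1).
\end{equation}

Once a vertical line is fixed, we write $Z\equiv Z'$ if $Z-Z'$, given on a strip to the right of the line, continues meromorphically to a strip containing it.

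\subsection{Strata of dimension three}

Here the line is $z=z_0=-2/(n-2)$. Let
\[
V=\{x_1=\dots=x_{n-3}=0\},\qquad (a,v,v')=(x_{n-2},x_{n-1},x_n).
\]
On $V$, the form $w_i$ is a multiple of $v'+\alpha_iv+\beta_ia$. It vanishes at the point $x^{(i)}$ with $(a,v,v')=(0,1,-\alpha_i)$. We assume that the conjugates $\alpha_i$ are distinct, so that they have degree $n$ over $K$.

Let $T\ge5$ and $t=T-2$. Choose $N_0$ so large that
\[
\mathsf E(\zeta)=\sum_{a\in1+N_0\OO}a^{-t}\ex(a\zeta)
\]
satisfies $|\mathsf E-\ex|\le1/4$. This function is H\"older continuous because $t\ge3$. Put $\varphi_{y_0}=\mathbf 1_{1+N_0\OO}(a)\,\phi_{y_0}(v',v)$. Let $D^{(i)}_{y_0}$ be the series of Lemma \ref{key} for $\alpha_i,\beta_i,\mathsf E$ and
\[
\gamma=2-z_0,\quad\kappa=n-1,\quad k_1=k,\quad k_2=(n-1)k+2.
\]

\begin{proposition}\label{three}
Let $f\in\F_T$ be basic and in general position on a space of dimension at most three. Then $Z(f,\varphi)$ is meromorphic for $z>z_0$, and $Z(f,\varphi)\equiv0$ unless the exponents of $f$ are $t,1,1$ in some order. If $f=a^{-t}(\ell\ell')^{-1}$ on $V$, then
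\[
Z(f,\varphi_{y_0})\equiv\sum_{i=1}^nC_i(s)\,(a^tf)(x^{(i)})\,D^{(i)}_{y_0}(2s-k-z_0),
\]
where the $C_i$ are nonzero meromorphic functions independent of $f$ and $y_0$.
\end{proposition}

\begin{proof}
Lemma \ref{mainterm} deals with the main terms. Proposition \ref{remainder} continues the remainders with $r\le1$ up to the line, and beyond it unless $r=1$ and $d=T_W=2$.

If $r=2$, then $d=3$, and \eqref{rank} may fail. Suppose that $X_1\le X_2$. Apply Lemma \ref{dual} to the single form $w_1$, with $X_2$ in place of $R$. It shows that the boxes with $X_1X_2^2\ge R^\varepsilon$ are negligible. Any other box can be enlarged, keeping $X_1\le X_2$, until $X_1X_2^2=R^\varepsilon$. Then $X_1X_2\le R^\varepsilon$, so the box contains $O(R^{2+2\varepsilon})$ lattice points. As in \eqref{bound}, these boxes contribute $\ll R^{2-T+O(\varepsilon)}\max(1,R^{-(n-2)z})$. Since $T-2>2$, this remainder continues beyond the line.

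There remain the local series of $f=a^{-t}(\ell\ell')^{-1}$ centred at the points $x^{(i)}$. Use the coordinate $w=v'+\alpha_iv+\beta_ia$. The partition function equals $1$ at $x^{(i)}$, so $b_s(0,0,v)$ is a nonzero exponential function of $s$ times
\[
(a^tf)(x^{(i)})\,v^{-2}\omega_s(v)^{n-1}.
\]
Let $z_0<z<0$. Sum the remainder over $X,Y$, and apply Poisson summation for each fixed $a$. We obtain
\[
\sum_R\sum_{a\in1+N_0\OO}a^{-t}\sum_{\substack{y\equiv y_0\\ y\neq0}}\ex(a\beta_i\eta)\iint\omega_s(w)\,b_s\,\rho(\|x\|/R)\,\ex(-\eta w-\xi v)\,dw\,dv.
\]
The terms with $y\notin\Y$ have $|\xi|\geq1$ and decrease rapidly in $R$. Put $\gamma_1=2-z$ and $\gamma_2=-(n-1)z$. Both equal $\gamma$ at $z_0$. For $y\in\Y$, we rescale \eqref{F1} by $R$ and apply the mean value theorem in $a$. The double integral becomes
\[
\hat\omega_s(\eta)\int b_s(0,0,v)\,\rho(\|x^{(i)}\||v|/R)\,\ex(-\xi v)\,dv
+O\Big(\frac{|\eta|^{-\gamma_1}R^{\gamma_2}\min(1,|a|/R)}{(1+R|\xi|)^A}\Big).
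\]
We have $\sum|a|^{-t}\min(1,|a|/R)\ll R^{-1/2}$. By \eqref{roth}, the errors therefore sum to a function holomorphic near the line. Now sum the leading term over $R$ by \eqref{F2}. The error in \eqref{F2} is harmless because $\gamma_1>2$. The two Fourier transforms are multiples of
\[
(\eta/|\eta|)^{k_1}|\eta|^{2s-k-2}\quad\text{and}\quad(\xi/|\xi|)^{k_2}|\xi|^{(n-1)(2s-k)},
\]
and the sum over $a$ gives $\mathsf E(\beta_i\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(2)}

Let $P=P_M^{l-1}$ and $T=nl$. Note that $P(L)\neq0$ for every nonzero $K$-rational column $L$, because $P_M$ is a norm form. We shall find a linear combination $f$ of functions $\psi(\fA)(P,\cdot)$ such that, for all $y_0$, the series $Z(f,\varphi_{y_0})$ is meromorphic for $z>z_0$ and
\begin{equation}\label{isolate}
Z(f,\varphi_{y_0})\equiv C_1(s)\,D^{(1)}_{y_0}(2s-k-z_0).
\end{equation}
The theorem then follows from Lemma \ref{key}.

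\subsubsection*{The case $n\ge4$}
Choose $q\geq1$ such that $\Gamma$ contains all unipotent triangular matrices with off-diagonal entries in $q\Z$. Put $\ell_b=a+q(bv+v')$ for $1\le b\le n$. The group $\Gamma\cap SL_n$ is Zariski dense in $SL_n$. By \eqref{equiv}, we may therefore replace $M$ by a translate for which:
\begin{itemize}
\item any three of the $w_i$ are independent on $V$;
\item any two are independent on each of the planes $a=0$, $v=0$, $\ell_b=0$ of $V$.
\end{itemize}

Let $L_0=x_1+qv$. Choose independent forms $L_1,\dots,L_{n-2}$ in $x_1+q\Z x_2+\dots+q\Z x_{n-2}$, each involving $a=x_{n-2}$, such that
\[
P(-\partial)(L_1\cdots L_{n-2})^{-1}\big|_V=C'a^{-t}\quad\text{with }C'\ne0.
\]
This is possible because $C'$ is a rational function of the coefficients which is not identically zero. Indeed, when all the $L_j$ equal one form $L$, it is a nonzero multiple of $P(L)$.

Let $B_j\in\Gamma$ have first column $L_j$. Let $A_b\in\Gamma$ be the identity matrix with its $(n-2)$-th column replaced by $\ell_b$. Then
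\[
f_b=\psi(A_b,B_0,\dots,B_{n-2})(P,\cdot)-\psi(1,B_0,\dots,B_{n-2})(P,\cdot)
\]
vanishes off $V$. On $V$, away from $av\ell_b=0$, the second term is zero because $a$ lies in the span of $L_1,\dots,L_{n-2}$. The first term there is a combination of functions $a^{-t_1}v^{-t_2}\ell_b^{-t_3}$ with $t_1\ge n-2\ge2$ and $t_2,t_3\geq1$. The coefficient of $a^{-t}(v\ell_b)^{-1}$ is nonzero and independent of $b$. What remains of $f_b$ is supported on the three planes.

By Proposition \ref{three}, the coefficient of $C_iD^{(i)}_{y_0}$ in $Z(f_b,\varphi_{y_0})$ is a fixed nonzero multiple of $(b-\alpha_i)^{-1}$. The Cauchy matrix $((b-\alpha_i)^{-1})_{b,i}$ is invertible, so a combination of the $f_b$ satisfies \eqref{isolate}.

\subsubsection*{The case $n=3$}
General position is automatic here. Fix $N$ as in Lemma \ref{key}. By Dirichlet's theorem there is a unit $\epsilon$ of relative norm one whose conjugates $\epsilon_i=w_i(\epsilon)$ satisfy $|\epsilon_2|<|\epsilon_3|<1$. Put $\varrho=\varrho(\epsilon)$, and let $L_j(x)=a(x\varrho^j)$ be the first column of $\varrho^j$, for $0\le j\le4$.

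After replacing $\epsilon$ by a power, $\varrho$ lies in $\Gamma$ and preserves every $\varphi_{y_0}$. For a large power, any three of the $L_j$ are independent, since the relevant determinant $\det(\epsilon_i^j)$ has one dominant term. The products $L_jL_{j'}$, $j<j'$, then span the quadratic forms. Hence
\[
g=\frac{w_2w_3}{L_0L_1L_2L_3L_4}
\]
is a combination of fractions $(L_jL_{j'}L_{j''})^{-1}$. So some combination $f$ of values of $\psi$ equals $P(-\partial)g$ outside the five planes $L_j=0$.

The leading polar part of $f$ along $L_j=0$ is $(t-1)!\,P(L_j)\,(L_jg)L_j^{-t}$, and $P(L_j)=P(L_0)\neq0$. The substitution $x\mapsto x\varrho^{-j}$ preserves $\Omega_s$ and $\varphi_{y_0}$, and turns $L_j$ into $a$. By Proposition \ref{three}, the coefficient of $C_iD^{(i)}_{y_0}$ is therefore a nonzero multiple of
\[
\sum_{j=0}^4(L_jg)(x^{(i)}\varrho^{-j}).
\]
For $i=2,3$ this vanishes because of the numerator of $g$. For $i=1$, the value $L_h(x^{(1)}\varrho^{-j})$ is a fixed nonzero multiple of $\epsilon_2^{h-j}-\epsilon_3^{h-j}$. With $\theta=\epsilon_2/\epsilon_3$, the sum is thus a nonzero multiple of $Q(\epsilon_2^3)$, where
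\[
Q(X)=\sum_{j=0}^4\frac{X^j}{\prod_{h\ne j}(\theta^h-\theta^j)}.
\]
By Lagrange interpolation, the four roots of $Q$ are $\theta^b$ for $0\le b\le3$. None of them equals $\epsilon_2^3$, since $|\epsilon_2^{3-b}\epsilon_3^b|<1$. A multiple of $f$ therefore satisfies \eqref{isolate}.\qed

\subsection{Proof of Theorem \ref{thmA}(2)}

Identify $K^n$ with $F$, and write $E=K(\alpha)\subset\C$. Let $V$ be the space of $x\in F$ with
\[
\Tr_{F/E}(x)=v'+\alpha v,\qquad v,v'\in K.
\]
It has dimension $m=n-c+2$ and contains the $E$-subspace $U=\{v=v'=0\}$. Let $w_1,\dots,w_e$ be the embeddings which are the identity on $E$. Then $w_1+\dots+w_e=v'+\alpha v$ on $V$, and the forms $w_1,\dots,w_e,v$ are independent. Put
\[
\gamma_1=e(4-z),\qquad\gamma_2=2m-n-nz-\gamma_1.
\]
Then $\gamma_1-\gamma_2=(n-2e)(z-z_1)$, where
\[
z_1=\frac{n-2c-8e+4}{n-2e}\in\Big(\frac1n,1\Big).
\]
The line in the theorem is $z=z_1$. We work in the range $z_1-1/n<z<3/2$, where $\gamma_1+\gamma_2\le8e+1$.

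\subsubsection*{The function}
Let $H$ be an integer which is large in terms of $n$. On $V$ put
\[
f=\frac{(w_1\cdots w_e)^2\,(v\,w_{e+1}\cdots w_n)^H}{L_1\cdots L_q},
\]
with $q$ such that $f$ has degree $-n$. The $K$-linear forms $L_j$ are chosen so that any $m$ of $w_1,\dots,w_e,v,L_1,\dots,L_q$ are independent. Expanding each linear factor of the numerator in terms of the $L_j$ still in the denominator shows that $f$, extended by zero, lies in $\F_n$. By Lemma \ref{basic}, it is a combination of functions $\psi(\fA)(1,\cdot)$.

Complete $v',v$ to $K$-coordinates on $V$, and put $\varphi=\phi_{y_0}\otimes\mathbf 1_{\OO^{m-2}}$. Localize as in \S\ref{local}, using only the forms $L_j$ and $w_1,\dots,w_e$. The local summands are
\[
G_s=\prod_{j\in J}L_j^{-1}\prod_{i\in I}\tilde\omega_s(w_i)\cdot b_s,\qquad\tilde\omega_s(w)=w^2\omega_s(w),\quad I\subset\{1,\dots,e\},
\]
where $b_s$ is of class $C^{H-2}$. Here $d=m-|J|$ and $T_W=n-|J|\ge d$. For $z>0$, the proof of Lemma \ref{mainterm} uses a number of derivatives bounded in terms of $n$. So the main terms are meromorphic in our range.

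Let $\Phi_R$ be the sum of the functions $\Phi$ over $X_i,Y_j$. Summing the analogue of \eqref{fourier} gives
\begin{equation}\label{big}
\hat\Phi_R(y)\ll\frac{R^{\gamma_1+\gamma_2}}{(1+R\|\xi\|)^{A}}\prod_{i\in I}(1+R|\eta_i|)^{z-4}\prod_{j\in J}\frac{(1+|\zeta_j|)^{-3}}{1+R|\zeta_j|},
\end{equation}
where $A$ is as large as we wish if $H$ is large.

\subsubsection*{The relevant frequencies}
Let $B=40e$ and $J_0=\{j\in J:|\zeta_j|>R^{-1/2}\}$. Suppose that some $|\eta_i|$ or $|\zeta_j|$ exceeds $R^B$, or that $\|\xi\|>R^{-1/2}$, or that $|J_0|>B$. Since $z-4<-5/2$, the right side of \eqref{big} is then $O(R^{8e+1-10e})$ times a fixed summable function of $y$. These terms give a holomorphic function.

The other $y$ satisfy $\|y\|\ll R^B$ and $|J_0|\le B$. They lie within $O(R^{-1/2})$ of the span of the $w_i$, $i\in I$, and the $L_j$, $j\in J_0$. We claim that for large $R$ they vanish on
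\[
U_0=U\cap\bigcap_{j\in J_0}\ker L_j.
\]
If not, fix $J_0$ along a sequence of counterexamples and apply Lemma \ref{schmidt} to the restrictions $y|_{U_0}$. This gives $\mathcal U\subset U_0^*$ of dimension $\delta\ge1$. Let $\delta'\le e$ be the dimension of the intersection of $\mathcal U_\C$ with the span of $w_1,\dots,w_e$ restricted to $U_0$. There is a basis of algebraic forms on $\mathcal U$ of which $\delta-\delta'$ are $O(R^{-1/2})$ on our sequence, the others being $O(R^B)$. The lemma forces $\delta\le(2B+1)\delta'$. In particular $\delta'\ge1$.

Thus some combination of $w_1,\dots,w_e$, nonzero on $U$, vanishes on a $K$-subspace of $U$ of codimension at most $(2B+1)e+B<100e^2\le c$. But this combination is $E$-linear. Its kernel in $U$ is a proper $E$-subspace, so has codimension at least $c$ over $K$. This proves the claim.

It follows that
\[
y=\eta v'+pv+\sum_{j\in J_0}\zeta'_jL_j=\eta(w_1+\dots+w_e)+(p-\alpha\eta)v+\sum_{j\in J_0}\zeta'_jL_j,
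\]
with $\eta,p,\zeta'_j\in K$ of bounded denominator. The forms $w_1,\dots,w_e,v$ and $L_j$, $j\in J_0$, are independent. If $I\ne\{1,\dots,e\}$, then $\eta$ and $p-\alpha\eta$ are $O(R^{-1/2})$, hence zero, and $y$ belongs to the main term.

If $I=\{1,\dots,e\}$, include $v$ among the local coordinates. The last display then gives the local coordinates of $y$, with $\xi=p-\alpha\eta$. If $\eta=0$, then $p=0$ and $y$ again belongs to the main term. The terms with $\eta\ne0$ and some $\zeta_j'\ne0$ contribute, for fixed $\eta,p$,
\begin{equation}\label{save}
O\big(|\eta|^{-\gamma_1}R^{\gamma_2-1}(1+R|\xi|)^{-A}\big).
\end{equation}
By \eqref{roth} this is summable throughout our range. Up to a holomorphic function, the remainder is therefore the sum of $\hat\Phi_R(\eta v'+pv)$ over $R$ and over $(\eta,p)\in\Y$ in the class $y_0$. This sum converges for $z>z_1$, so $Z(f,\varphi)$ is meromorphic there.

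\subsubsection*{The leading term}
Let $\mathcal Z=\{w_1=\dots=w_e=0\}\subset V_\C$. Let $g_s$ be the restriction of $f\Omega_s/\prod_{i\le e}\tilde\omega_s(w_i)$ to $\mathcal Z$. It is not identically zero, since no $w_i$ with $i>e$ vanishes identically on $\mathcal Z\cap U_\C$.

Apply \eqref{F1} in $w_1,\dots,w_e$, and remove the cut-offs $Y_j\geq R_0$. Each step costs \eqref{save}. For the second, this is because $\int_{|L|\ll1}|L|^{-1}\ll1$ replaces $\int_{|L|\ll R}|L|^{-1}\asymp R$. Adding the local series, we are left with the terms
\[
\hat{\tilde\omega}_s(\eta)^e\int_{\mathcal Z}g_s(x)\,\rho(\|x\|/R)\,\ex(-\xi v)\,dx.
\]
Write $x=vx'$ with $x'\in\mathcal Z_1=\mathcal Z\cap\{v=1\}$. The integral $C_0(s)=\int_{\mathcal Z_1}g_s$ converges absolutely, because of the factor $v^H$ and because the poles are simple with normal crossings. The dependence on $v$, including the Jacobian, is homogeneous with degree of real part $\gamma_2-2$. Near the line we may sum over $R$ by \eqref{F2}. This gives
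\[
Z(f,\varphi)\equiv C_0(s)\,C'(s)\,D_{y_0}\big(e(2s-k-z_1)\big).
\]
Here $C'$ is a nonzero meromorphic function independent of $y_0$. The series $D_{y_0}$ has parameters $\beta=0$, $\mathsf E=\ex$, $\gamma=e(4-z_1)$, $\kappa=c-1$, and suitable $k_1,k_2$.

It remains to arrange that $C_0$ is not identically zero. Fix $s$ on the line, and let $L_1$ vary among the complex forms satisfying our independence condition. The function $g=L_1g_s$ is independent of $L_1$, nonzero, and integrable on the affine space $\mathcal Z_1$. There $L_1=\ell-\zeta$ with $\ell$ linear and $\zeta\in\C$.

Suppose that $C_0(s)=\int g/(\ell-\zeta)$ always vanished. For almost every $\ell$, the Cauchy transform of the measure $\ell_*(g\,dx)$ would vanish almost everywhere, so this measure would be zero. Then $\hat g=0$, which is absurd. Finally, $C_0(s)$ is continuous in $L_1$ as long as the crossings are normal. So we can choose $L_1$ over $K$ with $C_0(s)\neq0$, and Lemma \ref{key} finishes the proof.\qed

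\section{Proof of Lemma \ref{key}}\label{sec5}

\subsection{Strategy of the proof}

The method is inspired by Szeg\H{o}'s theorem on power series with finitely many distinct coefficients, and by its treatment through right limits by Breuer and Simon \cite{BS}. We write $D_{y_0}$ as the Laplace transform of a measure. Continuation across an interval forces a spectral gap on limits of translates of this measure. We then produce a limit, or a difference of two limits, which is nonzero and decays exponentially on one side. This is incompatible with a gap.

We shall show that, for large $N$, there is no open interval $\mathcal I$ such that all the $D_{y_0}$ continue holomorphically across $i\mathcal I$. This suffices. Indeed, since poles are isolated, the coefficient vectors whose combination continues meromorphically across a given interval with rational endpoints then form a proper subspace. Countably many proper subspaces do not cover a finite-dimensional complex vector space.

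Suppose that such an $\mathcal I$ exists. Put
\[
\Pi=|\eta\xi|,\quad\lambda=-\log(|\eta||\xi|^\kappa),\quad
\mathsf c(\eta,\xi,\zeta)=\mathsf E(\zeta)\Big(\frac\eta{|\eta|}\Big)^{k_1}\Big(\frac\xi{|\xi|}\Big)^{k_2}\Pi^{-\gamma}.
\]
Let $\mu_{y_0}=\sum\mathsf c(\eta,\xi,\beta\eta)\,\delta_{\lambda(y)}$, summed over $y\in\Y$ in the class $y_0$. Then $D_{y_0}(\tau)=\int e^{-\tau\lambda}d\mu_{y_0}$. A \emph{cell} is a set $\{L\le\lambda<L+1,\ 2^j\le\Pi<2^{j+1}\}$. On a cell, $|\eta|$ and $|\xi|$ are constant up to bounded factors, because
\begin{equation}\label{cell}
|\eta|^{\kappa-1}=\Pi^\kappa e^\lambda,\qquad|\xi|^{\kappa-1}=\Pi^{-1}e^{-\lambda}.
\end{equation}

For $\phi(\lambda)=\int h(\vartheta)e^{-i\vartheta\lambda}d\vartheta$ with $h\in C_c^\infty(\mathcal I)$, and for small $\varepsilon>0$, we have
\begin{equation}\label{test}
\int\phi(\lambda-L)e^{-\varepsilon\lambda}\,d\mu_{y_0}=\int h(\vartheta)e^{i\vartheta L}D_{y_0}(\varepsilon+i\vartheta)\,d\vartheta.
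\end{equation}
The right side is bounded independently of $\varepsilon$ and $L$. Call a measure \emph{translation bounded} if its total variation on unit intervals is bounded. We say that it \emph{has a gap} if it annihilates all these $\phi$.

\begin{lemma}\label{unique}
Let $\nu$ be translation bounded with a gap. Suppose that for each $\phi_0\in C_c^\infty(\R)$ the function $\nu*\phi_0$ decays exponentially at one end of $\R$. Then $\nu=0$.
\end{lemma}

\begin{proof}
Multiply $\nu*\phi_0$ by a nonzero Schwartz function $\phi_1$ whose Fourier transform is supported very near $0$. The Fourier transform of the product vanishes on an interval. It is also the continuous boundary value of a function holomorphic in a strip, so it vanishes identically. As $\phi_1$ is real analytic, $\nu*\phi_0=0$.
\end{proof}

\subsection{The well approximable case}

Assume that $\inf_\Y\Pi=0$, and let $N\ge3$. Put
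\[
m_\varepsilon(y)=\Pi^{-\gamma}e^{-\varepsilon\lambda}=|\eta|^{\varepsilon-\gamma}|\xi|^{\kappa\varepsilon-\gamma}.
\]
By \eqref{roth} this has a maximum $A_\varepsilon$ on $\Y$, attained at some $y_\varepsilon$. Our assumption gives $A_\varepsilon\to\infty$ as $\varepsilon\to0$. Since $e^{-\lambda}\le\Pi$ on $\Y$, it follows that $\Pi(y_\varepsilon)\to0$. Along a sequence $\varepsilon\to0$, the class $y_0$ of $y_\varepsilon$ is constant. Let $\nu_\varepsilon$ be the measure $A_\varepsilon^{-1}e^{-\varepsilon\lambda}\mu_{y_0}$, translated so that $\lambda(y_\varepsilon)$ moves to $0$.

Suppose that a cell contains $Q\geq1$ points of $\Y$, and that $m_\varepsilon\asymp\mathsf m$ on it. If $Q$ is large, the pigeonhole principle in $\C^2$ gives a difference of two of them whose coordinates $\eta,\xi$ are both smaller by a factor $\gg Q^{1/4}$. This difference lies in $\Y$, so
\[
A_\varepsilon\gg Q^{(2\gamma-(\kappa+1)\varepsilon)/4}\,\mathsf m.
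\]
The same inequality is trivial for bounded $Q$. As $\gamma>2$, the cell contributes $O((\mathsf m/A_\varepsilon)^{\delta})$ to $|\nu_\varepsilon|$, for a fixed $\delta>0$. For fixed $L$, the values of $\mathsf m$ form a geometric progression. Hence the $\nu_\varepsilon$ are uniformly translation bounded. Moreover, the points with $m_\varepsilon\le\sigma A_\varepsilon$ contribute $O(\sigma^\delta)$ on each unit interval.

Now let $m_\varepsilon(y)>\sigma A_\varepsilon$ with $\sigma$ fixed, and let $\lambda(y)-\lambda(y_\varepsilon)$ be bounded. By \eqref{cell}, the coordinates $\eta,\xi$ of $y$ and $y_\varepsilon$ have comparable sizes. The determinant of $y$ and $y_\varepsilon$ lies in $\OO$ and is $O(\Pi(y_\varepsilon))$, so it vanishes for small $\varepsilon$. Thus $y=\theta y_\varepsilon$ with $\theta\in K$.

By maximality, a nonzero multiple of $y_\varepsilon$ lying in $\OO^2$ has multiplier of modulus at least $1$. If $y\equiv y_\varepsilon$ and $y\ne y_\varepsilon$, we apply this to $(y-y_\varepsilon)/N$ and get $|\theta|\ge N-1\ge2$. Then $\lambda(y)\leq\lambda(y_\varepsilon)-\log2$.

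Consequently a vague limit $\nu$ of the $\nu_\varepsilon$, restricted to $(-\log2,\infty)$, is a single atom at $0$ of modulus at least $3/4$. By \eqref{test} and $A_\varepsilon\to\infty$, the measure $\nu$ has a gap. This contradicts Lemma \ref{unique}.

\subsection{The badly approximable case}

Assume that $\Pi\ge c_0>0$ whenever $\eta\ne0$. Applied to differences, this shows that a cell with $\Pi\asymp2^j$ contains $O(4^j)$ points of $\Y$. Therefore
\begin{equation}\label{tail}
\sum_{L\le\lambda<L+1,\ \Pi\ge\Pi_0}\Pi^{-\gamma}\ll\Pi_0^{2-\gamma},
\end{equation}
and $\mu_{y_0}$ is translation bounded. Let $\varepsilon\to0$ in \eqref{test} and apply the Riemann--Lebesgue lemma. We find that every vague limit of translates of $\mu_{y_0}$, with $L\to+\infty$, has a gap.

\subsubsection*{Limit lattices}
Let $\mathcal G\subset SL_3(\C)$ be the stabilizer of the column $(0,0,1)^T$. Let $\mathcal G(N)$ consist of its matrices over $\OO$ which are congruent to $1$ modulo $N$. Define $\Xi,g_T\in\mathcal G$ by
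\[
\Xi(\eta,p,\zeta)=(\eta,\,p-\alpha\eta,\,\zeta+\beta\eta),\qquad g_T=\mathrm{diag}(e^{-T},e^T,1).
\]
By Mahler's criterion, the orbit $g_T\Xi\,\mathcal G(N)$, $T\ge0$, is relatively compact in $\mathcal G/\mathcal G(N)$.

Let $\Theta\,\mathcal G(N)$ be a limit point as $T\to\infty$, and write $\Theta y$ for $\Theta(y,0)$. Then $\Pi(\Theta y)\ge c_0$ for all nonzero $y\in\OO^2$, so \eqref{tail} holds for these vectors as well. The measure
\[
\nu_{\Theta,y_0}=\sum_{y\equiv y_0,\ y\ne0}\mathsf c(\Theta y)\,\delta_{\lambda(\Theta y)}
\]
depends only on the coset of $\Theta$. The map $g_T$ preserves $\mathsf c$ and lowers $\lambda$ by $(\kappa-1)T$. By \eqref{tail}, $\nu_{\Theta,y_0}$ is therefore a limit of translates of $\mu_{y_0}$, and so it has a gap.

\subsubsection*{Two asymptotic limits}
By compactness there are times $T_j\to\infty$ and $T_j'\ge T_j+1$, and elements $\Upsilon_j\to1$ of $\mathcal G$, such that
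\[
g_{T'_j}\Xi\,\mathcal G(N)=\Upsilon_j\,g_{T_j}\Xi\,\mathcal G(N).
\]
For large $j$ the $(2,1)$ entry of $\Upsilon_j$ is nonzero. Otherwise the upper left block of $\Xi^{-1}g_{-T_j'}\Upsilon_jg_{T_j}\Xi$, which lies in $SL_2(\OO)$, would have the eigenvector $(1,\alpha)^T$ with an eigenvalue of modulus greater than one. Then $\alpha$ would have degree at most two over $K$.

Conjugation by $g_S$ multiplies the entries $(2,1)$, $(3,1)$, $(1,2)$, $(3,2)$ by $e^{2S}$, $e^S$, $e^{-2S}$, $e^{-S}$ respectively, and fixes the diagonal. Choose $S_j\geq0$ such that the larger of the $(2,1)$ and $(3,1)$ entries of $g_{S_j}\Upsilon_jg_{-S_j}$ has modulus one. Pass to a limit at the times $T_j+S_j$ and $T_j'+S_j$. We obtain two limit points $\Theta$ and $\Upsilon\Theta$, where
\[
\Upsilon(\eta,\xi,\zeta)=(\eta,\ \xi+b_1\eta,\ \zeta+b_2\eta),\qquad\max(|b_1|,|b_2|)=1.
\]

Consider the vectors of either lattice with $\lambda=L+O(1)$, as $L\to-\infty$. By \eqref{tail}, those with $\Pi>e^{|L|/2\kappa}$ have exponentially small total mass. By \eqref{cell}, the others have $|\xi|\ge1$ and $|\eta|$ exponentially small. For them, $\Upsilon^{\pm1}$ changes $\lambda$ by an exponentially small amount, and changes $\mathsf c$ by an exponentially small multiple of $\Pi^{-\gamma}$. Here we use the H\"older continuity of $\mathsf E$. Lemma \ref{unique}, applied to the difference of the two measures, gives
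\begin{equation}\label{same}
\nu_{\Theta,y_0}=\nu_{\Upsilon\Theta,y_0}\qquad\text{for all }y_0.
\end{equation}

\subsubsection*{The limits differ}
All constants below are independent of $N$ and $\mathcal I$. The projections of $\Theta\OO^2$ and $\Upsilon\Theta\OO^2$ to the $(\eta,\xi)$-plane have fixed covolume and satisfy $\Pi\ge c_0$. So they lie in a fixed compact set of lattices. We choose $y\ne0$ such that $\Theta y=(\eta,\xi,\zeta)$ has $\eta,\xi$ bounded, as follows.

If $b_1\ne0$, the real quadratic form $|\xi+b_1\eta|^2-|\xi|^2$ is nonzero. It is therefore nonzero at a member of a bounded $\Z$-basis, or at a sum of two members. For this $y$ we have $\lambda(\Upsilon\Theta y)\ne\lambda(\Theta y)$.

If $b_1=0$, then $|b_2|=1$. Minkowski's theorem gives a bounded nonzero vector whose $|\eta|$ is less than a small constant depending on $K$. This $|\eta|$ is bounded below, since $\Pi\ge c_0$. A bounded $\OO$-multiple $y$ of that vector satisfies $|\ex(b_2\eta)-1|\ge1$. As $|\mathsf E-\ex|\le1/4$, we get $|\mathsf c(\Upsilon\Theta y)-\mathsf c(\Theta y)|\ge\Pi^{-\gamma}/2$.

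In both cases, the contributions of $y$ to the masses of the two measures at $\lambda_0=\lambda(\Theta y)$ differ by $\gg1$. Take for $y_0$ the class of $y$. Every other vector in this class has $|\eta|+|\xi|\gg N$ in both lattices. If it has $\lambda=\lambda_0$, then its $\Pi$ tends to infinity with $N$, by \eqref{cell}. By \eqref{tail}, these vectors contribute $o(1)$ in total as $N\to\infty$. For large $N$ this contradicts \eqref{same}, and Lemma \ref{key} is proved.\qed

\end{document}
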